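\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Arbitrarily narrow resonances on surfaces with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
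We show that the poles of the Eisenstein series of a smooth surface with
hyperbolic cusps can approach the critical line faster than any prescribed
rate. This occurs after a uniformly small conformal change of any such surface
inside any given disc. With one cusp, it occurs for a generic metric having an
elliptic simple closed geodesic, and embedded eigenvalues are dense among
these metrics.
\end{abstract}

\begin{flushleft}
\small MSC classification: \textbf{58J50}, 11F72, 35B34.
\end{flushleft}

\tableofcontents

\section{Introduction}

A \emph{surface with cusps} is a smooth connected oriented Riemannian surface
\[
 M=M_0\cup Z_1\cup\dots\cup Z_n,\qquad n\ge1,
\]
where $M_0$ is compact and each $Z_i$ is $(\R/\Z)\times[a,\infty)$ with the
metric $y^{-2}(\mathrm{d}x^2+\mathrm{d}y^2)$. The continuous spectrum
$[\frac14,\infty)$ of its Laplacian is described by Eisenstein series $E_j(s)$,
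whose constant term in $Z_i$ is
\[
 \delta_{ij}\,y^s+\Phi_{ij}(s)\,y^{1-s}.
\]
The poles of the $E_j$ in $\Re s<\frac12$ are the \emph{resonances}. An
$L^2$-eigenvalue greater than $\frac14$ is called \emph{embedded}. We refer to
\cite{LP76,CdV83,Mu92} for this theory.

The problem considered here is whether there is a resonance-free region: how
close to the line $\Re s=\frac12$ can a resonance
$\frac12-\delta+it$ be when $t$ is large? For the modular surface one has
$\delta\gg1/\log t$, by the classical zero-free region for the zeta function.
Polynomial bounds for Eisenstein series on arithmetic quotients of higher rank
are the subject of \cite{GL06,La13}. In Euclidean scattering by smooth
obstacles, Burq \cite{Bu98} proved that the width of a resonance of frequency
$t$ is always at least $e^{-Ct}$, whatever the trapping. Cardoso and Vodev
\cite{CV02} extended the underlying resolvent bound to a large class of
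manifolds of infinite volume, which may have cusps.

In the other direction, quasimodes produce poles of the resolvent at a distance
$O(t^{-\infty})$ from the spectrum, or at an exponentially small distance when
the quasimodes are exponentially accurate \cite{TZ98,St99}. On a surface with
cusps these poles might be embedded eigenvalues, but Colin de Verdi\`ere
\cite{CdV83} showed that a generic metric has none. Chandler-Wilde and Sadeghi
\cite{CS25} obtained arbitrarily fast growth of the cut-off resolvent for
obstacles on which no regularity is imposed. To our knowledge it has remained
open whether a bound such as Burq's, or any bound at all, holds for every smooth
surface with cusps. We show that there is none.

\begin{definition}
Let $\omega:(0,\infty)\to(0,\infty)$ be continuous. A surface with cusps is
\emph{$\omega$-narrow} if it has no embedded eigenvalue and has a sequence of
resonances $\frac12-\delta_k+it_k$ with
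\[
 t_k\to+\infty,\qquad 0<\delta_k<\omega(t_k).
\]
\end{definition}

\begin{theorem}\label{thm:A}
Let $(M,g_0)$ be a surface with cusps, let $U\subset M$ be open and non-empty,
and let $\omega$ be as above. There exist $\varphi\in C_c^\infty(U)$, of
arbitrarily small sup norm, such that $e^\varphi g_0$ is $\omega$-narrow and its
scattering matrix satisfies
\[
 \|\Phi'(\tfrac12+it_k)\|\ge 1/\omega(t_k).
\]
If $g_0$ is hyperbolic and $U$ contains a simple closed geodesic, then $\varphi$
can be taken arbitrarily small in $C^{1,\alpha}$, for any given $\alpha<1$.
\end{theorem}

With one cusp the phenomenon is generic on an open set of metrics. Recall that
a closed geodesic is \emph{elliptic} if its linearized Poincar\'e map has trace
in $(-2,2)$. For a compact set $K\subset M$ with interior $K^\circ$, let
$\mathscr C_K$ be the Fr\'echet space of real smooth functions supported in $K$.

\begin{theorem}\label{thm:B}
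Suppose $n=1$. Let $\mathscr E\subset\mathscr C_K$ be the open set of $\varphi$
such that $e^\varphi g_0$ has an elliptic simple closed geodesic in $K^\circ$.
\begin{enumerate}
\item For every $T$, the $\varphi$ for which $e^\varphi g_0$ has an embedded
eigenvalue greater than $T$ are dense in $\mathscr E$.
\item For every $\omega$, the $\varphi$ for which $e^\varphi g_0$ is
$\omega$-narrow form a residual subset of $\mathscr E$.
\end{enumerate}
\end{theorem}

These results do not reach constant curvature. All our examples have positive
curvature somewhere, and we do not know whether a hyperbolic surface, or a
negatively curved one, can be $\omega$-narrow for rapidly decreasing $\omega$.
For $n\ge2$ we prove genericity only inside a special closed class of metrics.

The plan is to create an exact embedded eigenvalue at high energy by a
perturbation which is small in $C^\infty$, to dissolve it by a much smaller one,
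and to apply Baire's theorem. The ingredients are the following.
\begin{enumerate}
\item The pseudo-Laplacian of Lax--Phillips \cite{LP76} and Colin de Verdi\`ere
\cite{CdV83}. An eigenvalue of multiplicity greater than $n$ yields a cusp form.
The related mechanism in physics is due to Friedrich and Wintgen \cite{FW85}.
\item The Maass--Selberg relations, which locate the poles and relate their
widths to the size of $\Phi'$.
\item The instability of embedded eigenvalues \cite{CdV83,PS85}.
\item Quasimodes near an elliptic geodesic \cite{Ra77,CdV77}.
\item Linear independence of products of eigenfunctions, which is used to
produce exact multiplicities as in \cite{CdV88}.
\end{enumerate}
The main difficulty is that nothing is known about the rest of the spectrum,
which may come extremely close to the quasimodes. We remove it by a preliminary
perturbation under which every other nearby eigenvalue moves in one direction,
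while the quasimodes stay still.

\paragraph{Organization of this article}
In \S\ref{sec:prel} we set up the spectral theory and prove the soft
perturbation lemmas. In \S\ref{sec:create} we give a criterion for creating an
embedded eigenvalue. It is verified in \S\ref{sec:zone} for metrics containing
a zone of a round sphere, and in \S\ref{sec:ell} for elliptic geodesics. The
theorems are deduced in \S\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notation}
After increasing $a$, we assume that $K$ lies in the interior of $M_0$. Fix
$b>a$. We consider the metrics $g=e^\varphi g_0$ with $\varphi\in\mathscr C_K$.
The Laplacian $\Delta\ge0$, the norm $\|\cdot\|$ and the product
$\ang{\cdot,\cdot}$ of $L^2$ refer to $g$. The Dirichlet integral
$\int|\nabla u|^2$ does not depend on $\varphi$. In the cusp $Z_i$ we put
$u_i(y)=\int_0^1u(x,y)\dd x$. The truncation $\Lambda u$ is obtained from $u$ by
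subtracting $u_i(y)$ on $Z_i\cap\{y>b\}$, for each $i$.

\paragraph{The pseudo-Laplacian}
Let $L^2_b\subset L^2(M)$ be the image of $\Lambda$. The pseudo-Laplacian
$\Delta_b$ is the self-adjoint operator on $L^2_b$ defined by the Dirichlet
integral on $H^1\cap L^2_b$. We use the following facts from \cite{LP76,CdV83}.
The inclusion $H^1\cap L^2_b\subset L^2_b$ is compact, and $\Delta_b$ has
$O(\lambda)$ eigenvalues below $\lambda$, as $\lambda\to\infty$. The
eigenfunctions of $\Delta$ with embedded eigenvalue have zero constant terms and
decay exponentially in the cusps. In particular they are eigenfunctions of
$\Delta_b$.

\begin{lemma}\label{lem:mult}
An eigenvalue of $\Delta_b$ of multiplicity greater than $n$ is an
$L^2$-eigenvalue of $\Delta$.
\end{lemma}
\begin{proof}
If $u$ is an eigenfunction, then $u_i$ satisfies a second order differential
equation on $[a,b]$ and vanishes for $y\ge b$. Some non-zero $u$ in the
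eigenspace satisfies the $n$ conditions $u_i'(b^-)=0$. Then all $u_i$ vanish
identically, and $u$ satisfies the eigenvalue equation on all of $M$.
\end{proof}

\paragraph{Resonances}
Let $V$ be the space of $u\in H^1(M)$ such that each $u_i$ is constant on
$[b,\infty)$. It contains $H^1\cap L^2_b$ with codimension $n$, so it embeds
compactly in $L^2$. Define a symmetric bilinear form on $V$ by
\[
 B_s(u,v)=\int_M\nabla u\cdot\nabla v-s(1-s)\int_M\Lambda u\,\Lambda v
 -\frac{1-s}{b}\sum_{i=1}^nu_i(b)v_i(b).
\]
It gives an entire family of Fredholm operators $V\to V^*$ of index zero, which
is invertible at $s=2$. The family depends continuously on $\varphi$ in norm,
locally uniformly in $s$.

By Green's formula, $u\in\ker B_s$ if and only if $u$ becomes a solution of
$\Delta u=s(1-s)u$ when $u_i(y)$ is replaced by $u_i(b)(y/b)^{1-s}$ for $y>b$.
Let $e_j(s)\in V$ be obtained from $E_j(s)$ by freezing its constant terms at
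$y=b$. Green's formula also gives
\begin{equation}\label{eq:eis}
 B_s(e_j(s),v)=(2s-1)\,b^{s-1}v_j(b),\qquad v\in V .
\end{equation}
Hence $B_s$ is not invertible at a resonance $s$. It is not invertible either
when $s(1-s)$ is an embedded eigenvalue. The next lemma is the converse.

\begin{lemma}\label{lem:MS}
Suppose that $B_{s_0}$ is not invertible, where $s_0=\frac12-\delta+it$ and
$t>0$. Then $\delta\ge0$. If $\delta=0$, then $\frac14+t^2$ is an embedded
eigenvalue. If $\delta>0$, then $s_0$ is a resonance. If $0<\delta\le1$ and
$t\ge2n$, then
\[
 \|\Phi'(\tfrac12+it)\|\ge\frac{2}{9n\delta}-C,
\]
where $C$ depends only on $b$.
\end{lemma}
\begin{proof}
Take $0\ne u\in\ker B_{s_0}$ and put $\mathsf u=(\sum_i|u_i(b)|^2)^{1/2}$. The
imaginary part of $B_{s_0}(u,\bar u)=0$ is the Maass--Selberg relation
\begin{equation}\label{eq:MS}
 2\delta\,\|\Lambda u\|^2=\mathsf u^2/b .
\end{equation}
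Since $\Lambda u\neq0$, we get $\delta\ge0$. If $\delta=0$, then $\mathsf u=0$
and $u$ is an $L^2$-eigenfunction. If $\delta>0$, choose $j$ with
$|u_j(b)|\ge\mathsf u/\sqrt n>0$. If $E_j$ were holomorphic at $s_0$, then
\eqref{eq:eis} with $v=u$ would give $u_j(b)=0$. So $s_0$ is a resonance.

Now put $s=\frac12+it$ and $e=e_j(s)$. Recall that $E_j$ is regular and $\Phi$
is unitary on the critical line, so that $|e_i(b)|\le2b^{1/2}$ for every cusp
$Z_i$. By \eqref{eq:eis},
\[
 2it\,b^{s-1}u_j(b)=(B_s-B_{s_0})(e,u)
 =\delta(2it-\delta)\int_M\Lambda e\,\Lambda u+\frac\delta b\sum_ie_i(b)u_i(b).
\]
The left side has modulus at least $2t\,\mathsf u/\sqrt{nb}$, and the last term
is at most half of this. Using \eqref{eq:MS} and $|2it-\delta|\le3t$ we obtain
$\|\Lambda e\|^2\ge2/(9n\delta)$. The Maass--Selberg relation for Eisenstein
series,
\[
 \|\Lambda E_j(\tfrac12+it)\|^2
 =2\log b-\sum_i\Phi'_{ij}\overline{\Phi_{ij}}(\tfrac12+it)+O(1/t),
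\]
completes the proof.
\end{proof}

\begin{lemma}\label{lem:persist}
Suppose that $B_{s_0}$ is not invertible for $\varphi$, and let
$\varphi_k\to\varphi$. Then for large $k$ there are points $s_k\to s_0$ at which
the form attached to $\varphi_k$ is not invertible.
\end{lemma}
\begin{proof}
By analytic Fredholm theory, $B_s$ is invertible on every sufficiently small
circle around $s_0$. On such a circle the inverses attached to $\varphi_k$ are
uniformly bounded for large $k$. If infinitely many of them were holomorphic in
the disc, they would be uniformly bounded at $s_0$ by the maximum principle.
Then $B_{s_0}$ would be invertible.
\end{proof}

\paragraph{Removing embedded eigenvalues}
The following is the form of the theorem of \cite{CdV83} that we need. We
include a proof.

\begin{lemma}\label{lem:remove}
Let $I\subset(\frac14,\infty)$ be a compact interval. The set of
$\varphi\in\mathscr C_K$ with no eigenvalue in $I$ is open. For every closed
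disc $D\subset K^\circ$ and every $\varphi_0\in\mathscr C_K$, its intersection
with $\varphi_0+\mathscr C_D$ is dense in $\varphi_0+\mathscr C_D$.
\end{lemma}
\begin{proof}
Let $\nu(\varphi)$ be the number of eigenvalues in $I$, with multiplicity.
Normalized eigenfunctions with eigenvalue in $I$ are bounded in
$H^1\cap L^2_b$. So along a convergent sequence of metrics, an orthonormal
system of eigenfunctions has a subsequence converging in $L^2$ to an orthonormal
system of eigenfunctions. Thus $\nu$ is upper semicontinuous, which proves
openness.

Choose $\varphi$ minimizing $\nu$ on a given non-empty open subset of
$\varphi_0+\mathscr C_D$. Then $\nu$ is constant near $\varphi$ in that subset.
Suppose that $\nu(\varphi)>0$, and let $u\neq0$ be a real eigenfunction with
eigenvalue $\lambda\in I$. Let $E\ne0$ be the real or imaginary part of an
Eisenstein series with eigenvalue $\lambda$. Put $q=\chi uE$, where
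$0\ne\chi\in\mathscr C_D$ and $\chi\ge0$.

Consider the metrics $(1+\sigma q)g$. Along a sequence $\sigma\to0$ there are
orthonormal eigenfunctions $u^\sigma_j$, $1\le j\le\nu(\varphi)$, with
eigenvalues $\lambda_j^\sigma$, which converge in $L^2$ to an eigenbasis $(u^0_j)$
for $g$ and $I$. Consider those $j$ for which $\lambda_j^\sigma\to\lambda$. The
min-max principle for the pseudo-Laplacian gives
$\lambda_j^\sigma-\lambda=O(\sigma)$. Pairing the equation for $u_j^\sigma$ with
$E$ gives
\[
 (\lambda-\lambda_j^\sigma)\int u_j^\sigma\,\Lambda E
 =\sigma\lambda_j^\sigma\int q\,u_j^\sigma E .
\]
The integral on the left tends to $\int u^0_jE$. This is zero, because cusp
forms are orthogonal to Eisenstein series. Hence $\int qu^0_jE=0$ for all these
$j$, and so $\int\chi u^2E^2=\int quE=0$. This contradicts unique continuation.
\end{proof}

\section{Creating embedded eigenvalues}\label{sec:create}

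Fix $g=e^\varphi g_0$. In this section all functions are real, and $\lambda$
runs through a sequence tending to infinity. A family of functions depending on
$\lambda$ is \emph{tame} if, for each $k$, its $C^k$ norm is bounded by a power
of $\lambda$.

\begin{definition}\label{def:cluster}
A \emph{controlled cluster} of rank $m$ consists of the following data for each
$\lambda$:
\begin{itemize}
\item orthonormal functions $w_1,\dots,w_m\in\mathscr C_K$, spanning a space $W$;
\item functions $z_1,\dots,z_m\in\mathscr C_K$, whose $L^2$ norms are bounded by
a power of $\lambda$;
\item a tame function $F$, equal to a constant $F_\infty$ outside $K$;
\item a linear map $X\mapsto Q_X$ from real symmetric $m\times m$ matrices to
$\mathscr C_K$, with $Q_X$ tame uniformly for $|X|\le1$.
\end{itemize}
For some constants $C$ and $A$, and all large $\lambda$, we require:
\begin{enumerate}
\item[(a)] $\|(\Delta-\lambda)w_i\|=O(\lambda^{-\infty})$;
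\item[(b)] $\ang{Q_Xw_i,w_j}=X_{ij}$ and $\sup|Q_X|\le C|X|$;
\item[(c)] $\|Fw_i-(\Delta-\lambda)z_i\|\le\lambda^{-4}$;
\item[(d)] if $u$ is a unit vector in the domain of $\Delta_b$, with $u\perp W$
and $\|(\Delta_b-\lambda)u\|\le\lambda^{-A}$, then $\ang{Fu,u}\ge1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:create}
Suppose that $g$ has a controlled cluster of rank $m>n$. Let $B$ be sufficiently
large. For all large $\lambda$ there are $\tau\in[\lambda^{-B},2\lambda^{-B}]$
and $X$ with $|X|\le\lambda^{-3}$ such that the metric
\begin{equation}\label{eq:newmetric}
 \tilde g=\frac{1+\tau(F+Q_X)}{1+\tau F_\infty}\,g
\end{equation}
has the embedded eigenvalue $\lambda(1+\tau F_\infty)$. In particular, $\varphi$
is a limit in $\mathscr C_K$ of conformal factors having embedded eigenvalues
which tend to infinity.
\end{proposition}

\begin{proof}
The last assertion follows from tameness: to be close in $C^k$, take $B$ large
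in terms of $k$. Multiplication by $F$ and by $Q_X$ preserves $L^2_b$. Put
\[
 T=T(\tau,X)=\Delta_b-\lambda-\lambda\tau(F+Q_X).
\]
By conformal invariance of the Dirichlet integral, $\ker T$ is the eigenspace of
the pseudo-Laplacian of $\tilde g$ for the eigenvalue $\lambda(1+\tau F_\infty)$.
By Lemma \ref{lem:mult}, it suffices to arrange that $\dim\ker T\ge m$.

Let $P'$ be the orthogonal projection of $L^2_b$ onto $W^\perp$. Let
$T'(\tau,X)$ be the compression of $T$ to $W^\perp$. It is self-adjoint with
compact resolvent, since $W$ is finite-dimensional and lies in the domain of
$\Delta_b$. Put $\tau_0=\lambda^{-B}$ and $d=\tau_0/\lambda$.

\emph{Step 1: choice of $\tau$.} Let $\mu_1(\tau)\le\mu_2(\tau)\le\cdots$ be the
eigenvalues of $T'(\tau,0)$ for $\tau\in[\tau_0,2\tau_0]$. They are Lipschitz.
By analytic perturbation theory, for almost all $\tau$ we have
$\mu_j'(\tau)=-\lambda\ang{Fu,u}$ for some corresponding unit eigenvector $u$.
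This vector satisfies
\[
 (\Delta_b-\lambda)u=\mu_ju+\lambda\tau P'Fu+\sum_i\ang{u,(\Delta-\lambda)w_i}w_i .
\]
Suppose that $|\mu_j|\le d$. If $B$ is large, the right side has norm at most
$\lambda^{-A}$ by (a), and then (d) gives $\mu_j'\le-\lambda$. Therefore $\mu_j$
can cross $(-d,d)$ only downwards, and the set of $\tau$ with $|\mu_j(\tau)|<d$
has measure at most $2d/\lambda$.

By the min-max principle and the counting bound for $\Delta_b$, this set is
non-empty for only $O(\lambda)$ indices $j$. The union of these sets has measure
$O(d)<\tau_0$. Fix $\tau$ outside it, so that $\|T'(\tau,0)^{-1}\|\le1/d$. For
$|X|\le\lambda^{-3}$ we have $\sup|\lambda\tau Q_X|=O(\tau_0\lambda^{-2})$, and
hence
\begin{equation}\label{eq:inv}
 \|T'(\tau,X)^{-1}\|\le2\lambda/\tau_0 .
\end{equation}

\emph{Step 2: choice of $X$.} By (a), we may replace $z_i$ by $P'z_i$ at the cost
of a factor $2$ in (c). Put $\tilde w_i=w_i+\lambda\tau z_i$. Then
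\[
 T\tilde w_i=-\lambda\tau\,(Q_Xw_i+r_i),
\]
where
\[
 r_i=\bigl(Fw_i-(\Delta-\lambda)z_i\bigr)+\lambda\tau(F+Q_X)z_i
 -(\lambda\tau)^{-1}(\Delta-\lambda)w_i .
\]
For $B$ large we have $\|r_i\|=O(\lambda^{-4})$. By (b) it follows that
\begin{equation}\label{eq:Tw}
 \|T\tilde w_i\|=O(\tau\lambda^{-2}),\qquad
 \ang{T\tilde w_i,\tilde w_j}=-\lambda\tau\bigl(X_{ij}+O(\lambda^{-4})\bigr).
\end{equation}
Define $u^{(i)}=\tilde w_i-T'^{-1}P'T\tilde w_i$. These $m$ vectors are linearly
independent, because $u^{(i)}$ projects to $w_i$ in $W$. They satisfy
$P'Tu^{(i)}=0$. Since $\tilde w_j-w_j\in W^\perp$, we get
\[
 \ang{Tu^{(i)},w_j}=\ang{Tu^{(i)},\tilde w_j}
 =\ang{T\tilde w_i,\tilde w_j}-\ang{T'^{-1}P'T\tilde w_i,P'T\tilde w_j}.
\]
The last term is $O(\tau\lambda^{-3})$ by \eqref{eq:inv} and \eqref{eq:Tw}. Thus
the matrix $(\ang{Tu^{(i)},w_j})$ equals $-\lambda\tau(X+R(X))$, where $R(X)$ is
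symmetric, continuous in $X$, and $O(\lambda^{-4})$.

For large $\lambda$ the map $X\mapsto-R(X)$ sends the ball $|X|\le\lambda^{-3}$
into itself. Brouwer's theorem provides a fixed point. For this $X$ we have
$Tu^{(i)}=0$ for all $i$.
\end{proof}

\section{Spherical zones}\label{sec:zone}

We use the coordinates $(z,\phi)\in(-1,1)\times\R/2\pi\Z$ on the unit sphere,
with area element $\mathrm{d}z\,\mathrm{d}\phi$. A metric has a \emph{spherical
zone} in $K^\circ$ if some open subset of $K^\circ$ is isometric to a constant
multiple of the band $\{|z|<\delta\}$, for some $\delta>0$. The curve $z=0$ is
its \emph{equator}.

\begin{proposition}\label{prop:zone}
A metric with a spherical zone in $K^\circ$ has a controlled cluster of rank
$2n+2$, for which $F$ and the $Q_X$ vanish in a neighbourhood of the equator.
\end{proposition}

The neighbourhood depends on $\lambda$. The metric \eqref{eq:newmetric} is a
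constant multiple of $g$ there, so it again has a spherical zone.

We prove the proposition in the rest of this section. The radius of the sphere
only affects constants, and we take it to be $1$. Put $\lambda=l(l+1)$. Let
$\mathcal H_l$ be the space of spherical harmonics of degree $l$, with its
standard orthonormal basis $Y_l^k$, $|k|\le l$. Choose cutoffs $\chi_1,\chi_2$,
depending only on $z$, with values in $[0,1]$, and extended by zero to $M$:
\begin{itemize}
\item $\chi_1=1$ for $|z|\le\delta/4$, and $\chi_1$ is supported in $|z|<\delta/2$;
\item $\chi_2=1$ for $|z|\le3\delta/4$, and $\chi_2$ is supported in $|z|<\delta$.
\end{itemize}

\paragraph{The quasimodes}
When $k\ge0$ and $l-k$ is bounded, $Y_l^k$ is $(1-z^2)^{k/2}e^{ik\phi}$ times a
polynomial in $z$ of bounded degree, whose coefficients are bounded by a power
of $l$. So it is exponentially small, with its derivatives, on $|z|\ge\delta/4$.
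Moreover, with a suitable choice of signs,
\begin{equation}\label{eq:herm}
 l^{-1/4}e^{-i(l-p)\phi}\,Y_l^{l-p}(\xi/\sqrt l,\phi)\longrightarrow
 (2\pi)^{-1/2}\psi_p(\xi)
\end{equation}
locally uniformly, where $\psi_p=c_pH_pe^{-\xi^2/2}$ is the $p$-th normalized
Hermite function.

Let $w_1,\dots,w_{2n+2}$ be the normalized real and imaginary parts of
$\chi_1Y_l^{l-p}$, $0\le p\le n$. They are orthonormal and satisfy (a).

\paragraph{The functions $Q_X$}
Write $Y_p=Y_l^{l-p}$. Up to negligible errors and an invertible change of basis
independent of $l$, the products $w_iw_j$ with $i\le j$ are
\[
 Y_pY_q\ \ (p\le q),\qquad \bar Y_p\bar Y_q\ \ (p\le q),\qquad
 Y_p\bar Y_q\ \ (\text{all }p,q).
\]
Their frequencies in $\phi$ are $2l-p-q$, $-(2l-p-q)$ and $q-p$ respectively.
Products with different frequencies are orthogonal for any weight depending only
on $z$.

For a given frequency, the limits $\psi_p\psi_q$ furnished by \eqref{eq:herm} are
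linearly independent on any interval. Indeed, if $q-p$ is fixed, the polynomials
$H_pH_q$ have different degrees. If $p+q$ is fixed and $p\le q$, the lowest
Hermite polynomial occurring in $H_pH_q$ is $H_{q-p}$, and these are distinct.

Fix $0\ne\chi_0\in C_c^\infty(1,2)$ with $\chi_0\ge0$. It follows that the Gram
matrix of the $w_iw_j$, for the weight $l^{-1/2}\chi_0(\sqrt l\,z)$, tends to a
positive definite matrix. We can therefore satisfy (b) with
\[
 Q_X=l^{-1/2}\chi_0(\sqrt l\,z)\sum_{i\le j}x_{ij}w_iw_j,\qquad x_{ij}=O(|X|).
\]
These functions are tame and vanish near the equator.

\paragraph{The function $F$}
\begin{lemma}
For large $l$ there is a real even polynomial $F_l(z)$ of degree at most $2n+2$,
with coefficients $O(l^{C_0})$ for some $C_0=C_0(n)\ge1$, such that
\begin{equation}\label{eq:Fl}
 \ang{F_lY_l^k,Y_l^k}=\prod_{p=0}^n\bigl((l-p)^2-k^2\bigr),\qquad|k|\le l .
\end{equation}
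\end{lemma}
\begin{proof}
We have $zY_l^k=a_{l+1}Y_{l+1}^k+a_lY_{l-1}^k$ with
$a_l^2=(l^2-k^2)/(4l^2-1)$. Hence $\ang{z^{2p}Y_l^k,Y_l^k}$ is a sum, over the
closed walks of length $2p$ on $\Z$ starting from $l$, of products of $p$ factors
$a_{l'}^2$. Walks which go below $|k|$ contribute zero, since $a_{|k|}=0$. This
sum is a polynomial of degree $p$ in $k^2$. Its coefficients are $O(1)$, and its
leading coefficient has modulus comparable to $l^{-2p}$. So \eqref{eq:Fl} is a
triangular linear system whose solution is polynomially bounded.
\end{proof}

The compression of $F_l$ to $\mathcal H_l$ is diagonal in the basis $Y_l^k$. It
vanishes on $Y_l^{\pm(l-p)}$ for $0\le p\le n$, and its other eigenvalues are at
least $4$ when $l$ is large. Let $\eta:\R\to[0,1]$ be smooth, equal to $0$ near
$0$ and to $1$ outside $[-1,1]$. For large constants $D$ and $H$, put
\[
 F=\eta(l^Dz)\,\chi_1F_l+(1-\chi_1)\,l^H .
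\]
This function is tame, vanishes near the equator, and is constant outside the
zone. We shall use the standard bound $\sup|Y|=O(l^{1/2})$ for unit vectors
$Y\in\mathcal H_l$.

\emph{Proof of {\rm(c)}.} For $0\le p\le n$, the function $F_lY_p$ is a
combination of the $Y_{l'}^{l-p}$ with $l-p\le l'\le l+2n+2$ and $l'\ne l$. So
$F_lY_p=(\Delta-\lambda)\zeta_p$ on the sphere, where $\zeta_p$ is a combination
of the same harmonics with polynomially bounded coefficients. Let the $z_i$ be
the real and imaginary parts of $\chi_1\zeta_p$, with the same normalizing
factors as the $w_i$. Up to exponentially small terms, the error in (c) comes
from the strip $|z|\le l^{-D}$. It is $O(l^{C_0+1/2-D/2})$, which is less than
$\lambda^{-4}$ if $D$ is large.

\emph{Proof of {\rm(d)}.} Suppose that $u$ is as in (d) and that $\ang{Fu,u}<1$.
Then
\begin{equation}\label{eq:mass}
 \int(1-\chi_1)u^2=O(l^{C_0-H}).
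\end{equation}
Regard $v=\chi_2u$ as a function on the sphere. The cutoff $\chi_1$ vanishes on
a neighbourhood of the support of $\nabla\chi_2$. So \eqref{eq:mass} and the
interior gradient estimate give
\[
 \|(\Delta-\lambda)v\|=O\bigl(l^{1+(C_0-H)/2}+\lambda^{-A}\bigr)=O(l^{-C_0-1}),
\]
provided that $H$ and $A$ are large. Hence $v=v_l+O(l^{-C_0-1})$ in $L^2$, with
$v_l\in\mathcal H_l$ and $\|v_l\|\to1$. Since $u\perp W$, the components of
$v_l$ on the $Y_l^{\pm(l-p)}$, $0\le p\le n$, tend to zero. Therefore
\[
 \int F_lv^2=\int F_lv_l^2+O(l^{-1})\ge4-o(1).
\]
On the other hand,
\[
 \int\bigl(1-\eta(l^Dz)\chi_1\bigr)|F_l|\,v^2
 =O\Bigl(l^{C_0}\bigl(l^{C_0-H}+l^{1-D}+l^{-2C_0-2}\bigr)\Bigr)=o(1).
\]
As $v=u$ on the support of $\chi_1$, and the second term of $F$ is non-negative,
we obtain $\ang{Fu,u}\ge4-o(1)$. This is a contradiction, and Proposition
\ref{prop:zone} is proved.

\section{Elliptic closed geodesics}\label{sec:ell}

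Let $\gamma\subset K^\circ$ be an elliptic simple closed geodesic of length $L$.
In Fermi coordinates $(s,r)$, with $s\in\R/L\Z$, the metric is
$\mathrm{d}r^2+J^2\mathrm{d}s^2$. We have
\[
 \mathsf a:=J^{-2}=1+\mathsf K(s)r^2+O(r^3),
\]
where $\mathsf K$ is the curvature along $\gamma$. On
$L^2(\mathrm{d}s\,\mathrm{d}r)$ the Laplacian becomes
\[
 P=J^{1/2}\Delta J^{-1/2}=-\partial_r^2-\partial_s\,\mathsf a\,\partial_s+\mathsf V,
\]
with $\mathsf V$ smooth.

By ellipticity, the Jacobi equation $\zeta''+\mathsf K\zeta=0$ has a solution
$\zeta=\varrho e^{i\vartheta}$ such that $\varrho>0$ is $L$-periodic and
$\vartheta'=\varrho^{-2}$. Put $\theta=\vartheta(L)-\vartheta(0)$. We call
$\gamma$ \emph{Diophantine} if there is $c>0$ with
\begin{equation}\label{eq:dioph}
 \operatorname{dist}(j\theta,2\pi\Z)\ge c\,j^{-2},\qquad j\ge1 .
\end{equation}

\begin{proposition}\label{prop:ell}
A metric with a Diophantine elliptic simple closed geodesic in $K^\circ$ has a
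controlled cluster of rank $2$.
\end{proposition}

\paragraph{Gaussian beams}
For $\kappa>0$ put
$\mathsf H=-\frac1{2\kappa}\partial_r^2+\frac\kappa2\mathsf K(s)r^2$ and
$D_s=-i\partial_s$. The functions
\[
 f_j(s,r)=\kappa^{1/4}\varrho^{-1/2}\,\psi_j\Bigl(\frac{\sqrt\kappa\,r}{\varrho}\Bigr)
 \exp\Bigl(\frac{i\kappa r^2\varrho'}{2\varrho}-i(j+\tfrac12)\vartheta\Bigr),\qquad j\ge0,
\]
satisfy $(D_s+\mathsf H)f_j=0$. This follows from the identity
$\varrho''+\mathsf K\varrho=\varrho^{-3}$. For each $s$ they form an orthonormal
basis of $L^2(\R)$, and $f_j(s,\cdot)$ is an eigenfunction, with eigenvalue
$2j+1$, of
\[
 \mathsf N=\kappa\varrho^{-2}r^2+\kappa^{-1}(-i\varrho\,\partial_r-\kappa\varrho'r)^2 .
\]
Consequently the functions
\[
 b_{j,\beta}=L^{-1/2}e^{i\beta s}f_j,\qquad \beta L\in(j+\tfrac12)\theta+2\pi\Z,
\]
form an orthonormal basis of $L^2(\R/L\Z\times\R)$, and
$(D_s+\mathsf H)b_{j,\beta}=\beta\,b_{j,\beta}$.

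We use the classical construction of quasimodes \cite{Ra77,CdV77}, in the
following form. Suppose that $\theta/\pi$ is irrational, and let
$\beta_0\to\infty$ through the values with $\beta_0L\in\theta/2+2\pi\Z$. There
are real numbers $\kappa=\beta_0+O(1/\beta_0)$ and smooth functions $w$,
supported in a fixed small tube around $\gamma$, such that
\begin{equation}\label{eq:ralston}
\begin{gathered}
 \|(\Delta-\kappa^2)w\|=O(\kappa^{-\infty}),\qquad
 \|J^{1/2}w-b_{0,\beta_0}\|=o(1),\\
 |w|\le C\kappa^{1/4}e^{-c\kappa r^2}+O(\kappa^{-\infty}).
\end{gathered}
\end{equation}

Take $\lambda=\kappa^2$, and let $w_1,w_2$ be obtained by orthonormalizing
$\Re w$ and $\Im w$. Then (a) holds. Put $e=b_{0,\beta_0}/|b_{0,\beta_0}|$. By
oscillation in $s$, we have $\int e^{p}|b_{0,\beta_0}|^2\to0$ for every integer
$p\ne0$. Hence $w_1,w_2$ are $\sqrt2\,\Re w$ and $\sqrt2\,\Im w$, up to $o(1)$
in $L^2$. Multiply the three functions $1$, $\Re e^2$, $\Im e^2$ by a fixed
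cutoff equal to $1$ on the tube. They are tame and bounded, and their matrices
in the basis $w_1,w_2$ tend to
\[
 \begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
 \frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 \frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Linear combinations of them provide functions $Q_X$ satisfying (b).

Put $\eps=1/100$ and $R=\kappa^{-1/2+\eps}$. Let $F=\lambda^2\eta(r/R)$, where
$\eta$ is as in \S\ref{sec:zone} and now vanishes on $[-\frac12,\frac12]$. We
extend $F$ to $M$ by the constant $\lambda^2$. By \eqref{eq:ralston} we have
$\|Fw_i\|=O(\lambda^{-\infty})$, so (c) holds with $z_i=0$. Condition (d), with
$A=1$, is a consequence of the next lemma, which therefore completes the proof
of Proposition \ref{prop:ell}.

\paragraph{Uniqueness of the beam}
\begin{lemma}
For large $\kappa$ there is no real unit vector $u$ in the domain of $\Delta_b$
such that $u\perp W$, $\|(\Delta_b-\kappa^2)u\|\le\kappa^{-2}$, and the integral
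of $u^2$ outside $\{|r|\le R\}$ is at most $\kappa^{-4}$.
\end{lemma}
\begin{proof}
Suppose that such vectors exist along a sequence $\kappa\to\infty$. Let $\chi$
be an even cutoff with values in $[0,1]$, equal to $1$ on $[-2,2]$ and supported
in $(-3,3)$. Put $v=\chi(r/R)J^{1/2}u$. The interior gradient estimate bounds
$\nabla u$ by $O(\kappa^{-1})$ in $L^2$ of $\{2R\le|r|\le3R\}$. Hence
\begin{equation}\label{eq:v}
 \|v\|\to1,\qquad\|(P-\kappa^2)v\|=O(1),\qquad
 \|v\|_{H^k}=O(\kappa^k)\quad(k=1,2).
\end{equation}

\emph{Step 1: localization in frequency.} Integration by parts gives
\[
 \ang{(P-\kappa^2)v,\ r\partial_rv+\tfrac12v}
 =\|\partial_rv\|^2-\frac12\int r\,\partial_r\mathsf a\,(\partial_sv)^2
 -\frac12\int r\,\partial_r\mathsf V\,v^2 .
\]
Since $r\,\partial_r\mathsf a=O(R^2)$ on the support of $v$, we get
$\|\partial_rv\|=O(\kappa^{1/2+\eps})$. Since $\mathsf a-1$ and
$\partial_s\mathsf a$ are $O(R^2)$ there, \eqref{eq:v} also gives
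\[
 \|(\partial_s^2+\partial_r^2+\kappa^2)v\|=O(\kappa^{1+2\eps}).
\]
Let $(\sigma,\xi)$ be the variables dual to $(s,r)$. By Chebyshev's inequality,
all but $o(1)$ of the mass of the Fourier transform of $v$ lies where
\[
 |\xi|\le\kappa^{1/2+2\eps}\quad\text{and}\quad
 |\sigma^2+\xi^2-\kappa^2|\le\kappa^{1+4\eps}.
\]
On this set $\bigl||\sigma|-\kappa\bigr|\le2\kappa^{4\eps}$. Let $v_+$ be the
result of applying to $v$ the Fourier multiplier
$\chi(\xi/\kappa^{1/2+2\eps})\,\mathbf 1_{|\sigma-\kappa|\le2\kappa^{4\eps}}$.
Then $v=v_++\bar v_++o(1)$ in $L^2$. Moreover, for $k=1,2$,
\[
 \|(D_s-\kappa)v_+\|=O(\kappa^{4\eps}),\qquad
 \|\partial_r^kv_+\|=O(\kappa^{k(1/2+2\eps)}),\qquad
 \|r^kv_+\|=O(R^k).
\]
In the last estimate, each commutator of $r$ with the multiplier contributes a
factor $\kappa^{-1/2-2\eps}\le R$. It follows that
\[
 \ang{\mathsf Nv_+,v_+}=O(\kappa^{4\eps}),\qquad
 \|(D_s+\mathsf H-\kappa)v_+\|=O(\kappa^{4\eps}).
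\]
Therefore $v_+$ is within $o(1)$ of the span of the $b_{j,\beta}$ with
$(j,\beta)$ in
\[
 \mathcal I=\{(j,\beta):\ j\le\kappa^{5\eps},\ |\beta-\kappa|\le\kappa^{5\eps}\}.
\]
This set has $O(\kappa^{10\eps})$ elements.

\emph{Step 2: the coefficients of $v$.} The explicit formula for $f_j$ gives
\[
 \|r^q\partial_s^pf_j\|=O\bigl(\kappa^{-q/2}(j+1)^{p+q/2}\bigr).
\]
Let $(j,\beta)\in\mathcal I$. We compute on the support of $v$, where
$\mathsf a=1+\mathsf Kr^2+O(r^3)$. After factoring out $L^{-1/2}e^{i\beta s}$,
the three differential terms of $Pb_{j,\beta}$ are as follows:
\begin{align*}
 -\partial_r^2&:\quad 2\kappa\mathsf Hf_j-\kappa^2\mathsf Kr^2f_j,\\
 -\partial_s^2&:\quad \beta^2f_j-2\beta\mathsf Hf_j+O((j+1)^2),\\
 -\partial_s(\mathsf a-1)\partial_s&:\quad
   \kappa^2\mathsf Kr^2f_j+O(\kappa^{1/2+15\eps}).
\end{align*}
Since $\|(\kappa-\beta)\mathsf Hf_j\|=O(\kappa^{10\eps})$, we obtain
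$(P-\beta^2)b_{j,\beta}=O(\kappa^{1/2+15\eps})$ in $L^2$ of the support of $v$.
Together with \eqref{eq:v}, this gives
\[
 |\beta^2-\kappa^2|\,|\ang{v,b_{j,\beta}}|=O(\kappa^{1/2+15\eps}).
\]
If $(j,\beta)\ne(0,\beta_0)$, then $(\beta-\beta_0)L$ is a non-zero element of
$j\theta+2\pi\Z$. By \eqref{eq:dioph} and $\kappa=\beta_0+O(1/\kappa)$, we have
$|\beta^2-\kappa^2|\ge c'\kappa^{1-10\eps}$. The sum of
$|\ang{v,b_{j,\beta}}|^2$ over these elements of $\mathcal I$ is thus
$O(\kappa^{-1+60\eps})=o(1)$. Finally $\ang{v,b_{0,\beta_0}}=o(1)$, by
\eqref{eq:ralston} and $u\perp W$.

By Step 1 we conclude that $\ang{v,v_+}=o(1)$. As $v$ is real,
$\|v\|^2=2\Re\ang{v,v_+}+o(1)=o(1)$. This contradicts \eqref{eq:v}.
\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

\paragraph{Density of embedded eigenvalues}
Let $\mathscr Z\subset\mathscr C_K$ be the set of $\varphi$ such that
$e^\varphi g_0$ has a spherical zone in $K^\circ$. We treat two cases together:
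\begin{itemize}
\item $\mathscr X$ is the closure of $\mathscr Z$, $\mathscr Y=\mathscr Z$, and
$n$ is arbitrary;
\item $\mathscr X=\mathscr Y=\mathscr E$, and $n=1$.
\end{itemize}
In both cases $\mathscr X$ is a Baire space and $\mathscr Y$ is dense in it.

\begin{lemma}\label{lem:dense}
For every $T$, the elements of $\mathscr Y$ having an embedded eigenvalue
greater than $T$ are dense in $\mathscr X$.
\end{lemma}
\begin{proof}
For $\mathscr Z$, apply Propositions \ref{prop:zone} and \ref{prop:create}. As
noted in \S\ref{sec:zone}, the new metric again has a spherical zone.

For $\mathscr E$, let $\gamma$ be an elliptic simple closed geodesic. Multiply
the metric by $\exp(-\sigma\chi r^2)$, where $\chi$ is a cutoff equal to $1$ near
$\gamma$. Then $\gamma$ remains a geodesic of the same length, and $\mathsf K$ is
replaced by $\mathsf K+\sigma$. For small $\sigma$ the geodesic remains elliptic,
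and $\theta$ is a continuous strictly increasing function of $\sigma$, by Sturm
comparison. Almost every $\theta$ satisfies \eqref{eq:dioph}. So the metrics with
a Diophantine geodesic are dense in $\mathscr E$. Propositions \ref{prop:ell} and
\ref{prop:create} apply to them, since $2>n$.
\end{proof}

\paragraph{The Baire argument}
\begin{proposition}\label{prop:baire}
For every $\omega$, the $\varphi$ such that $e^\varphi g_0$ is $\omega$-narrow
form a residual subset of $\mathscr X$.
\end{proposition}
\begin{proof}
First observe that every $\varphi\in\mathscr Y$ can be approximated, inside
$\mathscr Y$, by elements with no eigenvalue in a given compact interval of
$(\frac14,\infty)$. This follows from Lemma \ref{lem:remove}. In the case of
$\mathscr Z$ we take the disc $D$ disjoint from the equator, and in the case of
$\mathscr E$ we use that $\mathscr E$ is open. Hence, for each integer $N\ge2$,
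the set $\mathscr N_N\subset\mathscr X$ of elements with no eigenvalue in
$[\frac14+\frac1N,N]$ is open and dense.

Let $\mathscr O_N\subset\mathscr X$ be the set of elements having a resonance
$\frac12-\delta+it$ with $t>N$ and $0<\delta<\omega(t)$. It is open, by Lemmas
\ref{lem:persist} and \ref{lem:MS} and the continuity of $\omega$.

To prove that it is dense, it suffices by Lemma \ref{lem:dense} to approximate an
element $\varphi_*\in\mathscr Y$ having an embedded eigenvalue $\frac14+t_*^2$
with $t_*>N$. Choose $\varphi_k\to\varphi_*$ in $\mathscr Y$ with no eigenvalue
in a fixed neighbourhood of $\frac14+t_*^2$. By Lemma \ref{lem:persist}, the form
attached to $\varphi_k$ fails to be invertible at a point
$s_k\to\frac12+it_*$. By Lemma \ref{lem:MS}, for large $k$ this point is a
resonance with $\Re s_k<\frac12$. Since $\omega(t_*)>0$, we have
$\varphi_k\in\mathscr O_N$ for large $k$.

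Every element of $\bigcap_N(\mathscr N_N\cap\mathscr O_N)$ is $\omega$-narrow.
\end{proof}

Theorem \ref{thm:B} is Lemma \ref{lem:dense} and Proposition \ref{prop:baire} for
$\mathscr X=\mathscr E$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We first produce a small conformal factor in $\mathscr Z$, for a suitable compact
set $K\subset U$. In cylindrical conformal coordinates
$(x,\phi)\in\R\times\R/2\pi\Z$, the sphere of radius $\sqrt c$ has the metric
$c\cosh^{-2}(x)\,(\mathrm{d}x^2+\mathrm{d}\phi^2)$. Let $\chi$ be a cutoff equal
to $1$ near $0$ and supported in $(-1,1)$.

Take an isothermal coordinate centred at a point of $U$, and write it as
$\rho e^{x+i\phi}$ with $\rho>0$ small. On $|x|<1$ we have
$g_0=h\,(\mathrm{d}x^2+\mathrm{d}\phi^2)$ with $h=c\,e^{2x}(1+O(\rho))$, for some
$c>0$ depending on $\rho$. The function
\[
 \varphi_0=\chi(x/\delta)\,\log\frac{c}{h\cosh^2x}
\]
belongs to $\mathscr Z$, and $\sup|\varphi_0|=O(\delta+\rho)$.

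If $g_0$ is hyperbolic and $U$ contains a simple closed geodesic of length $L$,
we use instead the coordinates around this geodesic in which
$h=c\cos^{-2}(\sqrt c\,x)$, with $c=(L/2\pi)^2$. The logarithm above is then
smooth and vanishes to second order at $x=0$. So
$\|\varphi_0\|_{C^{1,\alpha}}=O(\delta^{1-\alpha})$.

Now apply Proposition \ref{prop:baire} to the closure of $\mathscr Z$, with the
function $\tilde\omega(t)=\min(\omega(t),1/t,1)^2$. We obtain $\varphi$,
arbitrarily close to $\varphi_0$ in $C^\infty$, such that $e^\varphi g_0$ is
$\tilde\omega$-narrow and hence $\omega$-narrow. By Lemma \ref{lem:MS},
\[
 \|\Phi'(\tfrac12+it_k)\|\ge\frac{2}{9n\,\tilde\omega(t_k)}-C\ge\frac1{\omega(t_k)}
\]
for all large $k$. We discard the remaining finitely many terms of the sequence.
\end{proof}

\begin{remark}
The proof of Lemma \ref{lem:MS} also gives
$\max_j\|\Lambda E_j(\frac12+it_k)\|^2\ge2/(9n\delta_k)$. So the truncated
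Eisenstein series of a surface with cusps can grow along the critical line
faster than any prescribed function.
\end{remark}

\begin{thebibliography}{CdV88}

\bibitem[Bu98]{Bu98} N.~Burq, \emph{D\'ecroissance de l'\'energie locale de
l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance
au voisinage du r\'eel}, Acta Math. 180 (1998), 1--29.

\bibitem[CV02]{CV02} F.~Cardoso and G.~Vodev, \emph{Uniform estimates of the
resolvent of the Laplace--Beltrami operator on infinite volume Riemannian
manifolds. II}, Ann. Henri Poincar\'e 3 (2002), 673--691.

\bibitem[CS25]{CS25} S.~N.~Chandler-Wilde and S.~Sadeghi, \emph{The cut-off
resolvent can grow arbitrarily fast in obstacle scattering}, arXiv:2508.16958.

\bibitem[CdV77]{CdV77} Y.~Colin de Verdi\`ere, \emph{Quasi-modes sur les
vari\'et\'es riemanniennes}, Invent. Math. 43 (1977), 15--52.

\bibitem[CdV83]{CdV83} Y.~Colin de Verdi\`ere, \emph{Pseudo-laplaciens. II},
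Ann. Inst. Fourier 33 (1983), no.~2, 87--113.

\bibitem[CdV88]{CdV88} Y.~Colin de Verdi\`ere, \emph{Sur une hypoth\`ese de
transversalit\'e d'Arnold}, Comment. Math. Helv. 63 (1988), 184--193.

\bibitem[FW85]{FW85} H.~Friedrich and D.~Wintgen, \emph{Interfering resonances
and bound states in the continuum}, Phys. Rev. A 32 (1985), 3231--3242.

\bibitem[GL06]{GL06} S.~Gelbart and E.~Lapid, \emph{Lower bounds for
$L$-functions at the edge of the critical strip}, Amer. J. Math. 128 (2006),
619--638.

\bibitem[La13]{La13} E.~Lapid, \emph{On the Harish-Chandra Schwartz space of
$G(F)\backslash G(\mathbb A)$}, with an appendix by F.~Brumley, in: Automorphic
representations and $L$-functions, Tata Inst. Fund. Res., 2013.

\bibitem[LP76]{LP76} P.~Lax and R.~Phillips, \emph{Scattering theory for
automorphic functions}, Ann. of Math. Studies 87, Princeton, 1976.

\bibitem[Mu92]{Mu92} W.~M\"uller, \emph{Spectral geometry and scattering theory
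for certain complete surfaces of finite volume}, Invent. Math. 109 (1992),
265--305.

\bibitem[PS85]{PS85} R.~Phillips and P.~Sarnak, \emph{On cusp forms for
co-finite subgroups of $PSL(2,\R)$}, Invent. Math. 80 (1985), 339--364.

\bibitem[Ra77]{Ra77} J.~Ralston, \emph{Approximate eigenfunctions of the
Laplacian}, J. Differential Geom. 12 (1977), 87--100.

\bibitem[St99]{St99} P.~Stefanov, \emph{Quasimodes and resonances: sharp lower
bounds}, Duke Math. J. 99 (1999), 75--92.

\bibitem[TZ98]{TZ98} S.-H.~Tang and M.~Zworski, \emph{From quasimodes to
resonances}, Math. Res. Lett. 5 (1998), 261--272.

\end{thebibliography}

\end{document}
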